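\documentclass[leqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\de}{\mathrm{d}}

\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}

\numberwithin{equation}{section}

\title[Polynomial-exponential equations over a curve]{Polynomial-exponential equations over a curve -- a short proof of solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  \noindent Mantova and Masser established Zilber's exponential-algebraic closedness conjecture for varieties whose additive projection is a curve. We give a short proof of their theorem, including the infinitude of the solutions. Its core is one estimate for Laurent coefficients and one induction on the number of terms in a sum. Riemann--Roch, de Rham cohomology, periods and Ax's theorem are no longer needed.
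\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A conjecture of Zilber \cite{Zil2005} gives geometric conditions under which an algebraic variety $\mathcal{V}$ in $\mathbf{C}^n\times\mathbf{C}^{*n}$ should contain a point
\begin{equation}\label{point}
  (X_1,\ldots,X_n,\hat X_1,\ldots,\hat X_n)=(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n}).
\end{equation}
Write $\pi$ for the projection to $\mathbf{C}^n$. The case $n=1$ is treated by Marker \cite{Mar2006}, and the case $\dim\pi(\mathcal{V})=n$ by Brownawell and Masser \cite{BM2017}. For $\dim\pi(\mathcal{V})=1$ there is the following result of Mantova and Masser, which is the subject of this note.

\begin{theorem}\label{main}
  Let $\mathcal{V}$ be an irreducible closed subvariety of $\mathbf{C}^n\times\mathbf{C}^{*n}$ with $\dim\mathcal{V}\geq n$, and let the Zariski closure of $\pi(\mathcal{V})$ be a curve. Assume that $m_1X_1+\cdots+m_nX_n$ is non-constant on $\mathcal{V}$ for every non-zero $(m_1,\ldots,m_n)$ in $\mathbf{Z}^n$. Then $\mathcal{V}$ contains infinitely many points \eqref{point}. In particular their projections are Zariski dense in $\pi(\mathcal{V})$.
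\end{theorem}

This is Theorem~1.1 of \cite{MM2024}, together with the infinitude which is also proved there and used for the classification of surfaces in their Theorem~1.2.

\subsection*{A proof sketch}
As in \cite{MM2024}, the problem is to find zeroes of a sum
\[ \Phi=a_1e^{f_1}+\cdots+a_Ne^{f_N} \]
whose coefficients and exponents are rational functions on a complete smooth curve. If there are only finitely many zeroes, one shows that $\de\Phi/\Phi$ is meromorphic on the whole curve, and then that this is impossible. We keep this outline and replace the arguments for both steps.

For the first step, Mantova and Masser construct a global factorization $\Phi=\Phi_0e^{\phi}$. They compute the algebraic de Rham cohomology of the punctured curve by Riemann--Roch, and show that its pairing with homology is non-degenerate. This gives a rational differential with the same periods as $\de\Phi/\Phi$, from which $\Phi_0$ is built. They then estimate $\Phi_0$ from below, and prove $\phi$ rational by a punctured form of Borel--Carath\'eodory. But whether a differential is meromorphic can be checked one point at a time. On a punctured disc the only period is a winding number, and a Laurent series does the rest. So nothing global has to be constructed.

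For the second step, they appeal twice to Ax's theorem \cite{Ax1971}, remarking that the case required also has a direct inductive proof. We need no separate independence result, because the assertion about zeroes serves as its own induction hypothesis. Take for instance $\Phi=e^z+e^{1/z}-1$, and suppose that $\chi=\Phi'/\Phi$ is rational. Then
\[ (\chi-1)e^z+(\chi+z^{-2})e^{1/z}=\chi. \]
Here $\chi\neq0$, since $e^{z-1/z}$ is not rational. So the left side is a shorter sum with only finitely many zeroes, and by induction it has a single term. This makes $e^z$ or $e^{1/z}$ rational, which is absurd. The general case is no harder.

\subsection*{Further remarks}
The reduction to a single equation and the idea of studying $\de\Phi/\Phi$ are taken from \cite{MM2024}, which builds on Marker's use of Hadamard factorization. Our two tools are classical. Lemma~\ref{local} is a local form of Hadamard's theorem on functions without zeroes, proved by his method of bounding coefficients through the real part \cite{Had1893}. For functions with such singularities on compact Riemann surfaces, see P\'erez-Marco \cite{PM2019}. Proposition~\ref{sums} is an analogue on a curve of the finite order case of Borel's theorem \cite{Bor1897}, and the device of shortening a sum by differentiation goes back to him; see \cite[Section~3]{And1998} for a modern account. What we add is the observation that these two devices, arranged as below, already prove all of Theorem~\ref{main}.

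We know of no earlier proof of the full theorem apart from that in \cite{MM2024}. Aslanyan and Gallinaro \cite{AG2024} give an elementary treatment of the sums $\sum c_ke^{r_kz}$ with constant $c_k$ and real $r_k$. They also record suggestions of Kulikov and of Wilkie for handling these by Hadamard or Borel--Carath\'eodory. For related results when $\mathcal{V}$ is a product, obtained from Nevanlinna theory on semi-abelian varieties, see Noguchi \cite[Section~4]{Nog2017}.

\subsection*{Structure of the paper}
Section~\ref{prelim} contains one algebraic and one analytic lemma. Section~\ref{zeroes} has the induction, and Section~\ref{proof} deduces Theorem~\ref{main}. Section~\ref{examples}, which is not needed for the theorem, shows that the same argument also locates the points where the zeroes accumulate.

\section{Preliminaries}\label{prelim}

The first lemma will reduce the equations of $\mathcal{V}$ to a single one.

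\begin{lemma}\label{principal}
  Let $y_1,\ldots,y_n$ be non-zero elements of an extension of a field $K$, with $K(y_1,\ldots,y_n)$ of transcendence degree at least $n-1$ over $K$. Then the elements of $K[\hat X_1^{\pm1},\ldots,\hat X_n^{\pm1}]$ vanishing at $(y_1,\ldots,y_n)$ are the multiples of a single $F$, which is either zero or has at least two terms.
\end{lemma}

\begin{proof}
  These elements form a prime ideal. Its height is $n$ minus the transcendence degree (see \cite[I.1.8A]{Har1977}), so at most $1$. As the ring has unique factorization, the ideal is principal. A generator cannot have exactly one term, for it would then be a unit.
\end{proof}

The second lemma contains the only estimate in the proof.

\begin{lemma}\label{local}
  Let $\Phi(t)$ be analytic and nowhere zero on a punctured disc about $t=0$, with $\log|\Phi(t)|\leq|t|^{-k}$ there for some integer $k\geq1$. Then $\Phi'/\Phi$ is meromorphic at $0$.
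\end{lemma}

\begin{proof}
  Integrating the Laurent series of $\Phi'/\Phi$ term by term, apart from the term in $1/t$, we can write
  \[ \frac{\Phi'}{\Phi}=\frac{\ell}{t}+\phi',\qquad \phi(t)=\sum_{\nu\in\mathbf{Z}}c_\nu t^\nu. \]
  The residue $\ell$ is a winding number, hence an integer. The function $\Phi t^{-\ell}e^{-\phi}$ has derivative zero, so $\Phi=t^\ell e^\phi$ for a suitable choice of $c_0$. Thus $\Re\phi=\log|\Phi|-\ell\log|t|$, and for all small $r>0$ the function
  \[ v(\theta)=2r^{-k}-\Re\phi(re^{i\theta}) \]
  is non-negative. It follows that for $\nu\geq1$
  \begin{align*}
    \left|c_{-\nu}r^{-\nu}+\overline{c_\nu}\,r^\nu\right|
     & =\left|\frac1\pi\int_0^{2\pi}v(\theta)e^{i\nu\theta}\,\de\theta\right| \\
     & \leq\frac1\pi\int_0^{2\pi}v(\theta)\,\de\theta=4r^{-k}-2\Re c_0.
  \end{align*}
  Multiplying by $r^\nu$ and letting $r\to0$ gives $c_{-\nu}=0$ for all $\nu>k$. So $\phi$ is meromorphic at $0$, and therefore so is $\Phi'/\Phi$.
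\end{proof}

\section{Sums and zeroes}\label{zeroes}

Let $\mathcal{C}$ be a compact connected Riemann surface, with field of meromorphic functions $\mathcal{M}$. We consider sums
\begin{equation}\label{sum}
  \Phi=\Phi_1+\cdots+\Phi_N,\qquad \Phi_j=a_je^{f_j},
\end{equation}
where $a_j\neq0$ and $f_j$ are in $\mathcal{M}$, and $f_i-f_j$ is non-constant whenever $i\neq j$. Such a sum is analytic outside the finitely many poles of the $a_j$ and $f_j$, and its zeroes are counted there. Identities are understood to hold outside a finite set.

By compactness each $\Phi_j$ has only finitely many zeroes. Also
\begin{equation}\label{ratio}
  \Phi_i/\Phi_j\ \text{ is not in }\mathcal{M}\qquad(i\neq j),
\end{equation}
because the non-constant function $f_i-f_j$ has a pole, at which $e^{f_i-f_j}$ has an essential singularity.

\begin{proposition}\label{sums}
  Every sum \eqref{sum} with $N\geq2$ vanishes at infinitely many points.
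\end{proposition}

\begin{proof}
  Suppose not, and take a counterexample $\Phi$ with $N\geq2$ least. Put
  \[ \delta=\frac{\de\Phi}{\Phi},\qquad \delta_j=\frac{\de\Phi_j}{\Phi_j}=\frac{\de a_j}{a_j}+\de f_j. \]
  The $\delta_j$ are meromorphic differentials on $\mathcal{C}$, and so is $\delta$. Indeed, let $t$ be a local parameter at any point, and choose $k\geq1$ such that all the $a_j$ and $f_j$ are $O(|t|^{1-k})$. On a small punctured disc we then have $\Phi\neq0$ and $\log|\Phi|\leq|t|^{-k}$, so Lemma~\ref{local} applies.

  By \eqref{ratio} the quotient $\Phi_1/\Phi_2$ is not constant, so $\delta_1\neq\delta_2$. After renumbering we may therefore assume $\delta\neq\delta_1$. Differentiating \eqref{sum} gives $\sum_j\Phi_j\delta=\sum_j\Phi_j\delta_j$, that is,
  \[ \Phi_1=b_2\Phi_2+\cdots+b_N\Phi_N,\qquad b_j=\frac{\delta_j-\delta}{\delta-\delta_1}. \]
  The $b_j$ are quotients of meromorphic differentials, so they lie in $\mathcal{M}$. They are not all zero, since $\Phi_1\neq0$. On dropping those that are zero, the right side becomes a sum of the form \eqref{sum} with fewer than $N$ terms. Being equal to $\Phi_1$, it has only finitely many zeroes. By the minimality of $N$ it has just one term. Hence $\Phi_1=b_j\Phi_j$ for some $j\geq2$, contrary to \eqref{ratio}.
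\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $x_1,\ldots,x_n,y_1,\ldots,y_n$ be the coordinate functions on $\mathcal{V}$. The field $K=\mathbf{C}(x_1,\ldots,x_n)$ has transcendence degree $1$ over $\mathbf{C}$. So it is the function field of a complete smooth curve $\mathcal{C}$, and we regard its elements as meromorphic functions on this compact Riemann surface. The transcendence degree of $K(y_1,\ldots,y_n)$ over $K$ is $\dim\mathcal{V}-1\geq n-1$. Let
\[ F=\sum_{\mathbf{m}}a_{\mathbf{m}}\hat X_1^{m_1}\cdots\hat X_n^{m_n}\qquad(a_{\mathbf{m}}\in K) \]
be given by Lemma~\ref{principal}, and put
\[ \Phi=\sum_{\mathbf{m}}a_{\mathbf{m}}e^{m_1x_1+\cdots+m_nx_n}. \]
Then $\Phi$ vanishes at infinitely many points of $\mathcal{C}$. This is clear if $F=0$. Otherwise $F$ has at least two terms, and by hypothesis no two of the exponents in $\Phi$ differ by a constant, so Proposition~\ref{sums} applies.

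Now let $G_1,\ldots,G_s$ be polynomials defining $\mathcal{V}$ in $\mathbf{C}^n\times\mathbf{C}^{*n}$. By the choice of $F$ there are Laurent polynomials $H_l$ over $K$ with
\begin{equation}\label{divide}
  G_l(x_1,\ldots,x_n,\hat X_1,\ldots,\hat X_n)=H_lF\qquad(l=1,\ldots,s).
\end{equation}
Let $Q$ be a zero of $\Phi$ which is not among the finitely many poles of the $x_i$ and of the coefficients of $F,H_1,\ldots,H_s$, and put $z_i=x_i(Q)$. In \eqref{divide} evaluate the coefficients at $Q$ and substitute $\hat X_i=e^{z_i}$. The factor $F$ becomes $\Phi(Q)=0$, so the point \eqref{point} lies on $\mathcal{V}$. There are infinitely many such $Q$, and the non-constant function $x_1$ takes each value only finitely often. We therefore obtain infinitely many points \eqref{point}, with distinct projections. \qed

\section{Examples}\label{examples}

For $e^z+e^{1/z}=1$ one applies Proposition~\ref{sums} on the Riemann sphere, with exponents $z$, $1/z$ and $0$. Another example from \cite{MM2024} is the system
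\begin{equation}\label{fermat}
  z_1^9+z_2^9=1,\qquad e^{z_1}+e^{z_2}=1.
\end{equation}
Here the curve has genus $28$, but this plays no part in the argument. Working locally even tells us where to find solutions.

\begin{corollary}\label{accumulate}
  The zeroes of a sum \eqref{sum} accumulate at every point $P$ which is a pole of some $f_i-f_j$.
\end{corollary}

\begin{proof}
  First, no sum \eqref{sum} with $N\geq1$ vanishes identically. This is clear for $N=1$, and for $N=2$ it follows from \eqref{ratio}. For $N\geq3$ the identity $\Phi_2+\cdots+\Phi_N=-\Phi_1$ would contradict Proposition~\ref{sums}.

  Now group together the terms of $\Phi$ whose exponents differ by a function analytic at $P$. Near $P$ this gives $\Phi=\sum_lA_le^{g_l}$ with at least two terms, where the $A_l$ and $g_l$ are meromorphic at $P$, and $g_l-g_{l'}$ has a pole at $P$ for $l\neq l'$. No $A_l$ is identically zero, by the previous paragraph and analytic continuation.

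  For sums of this kind \eqref{ratio} holds with $\mathcal{M}$ the field of meromorphic germs at $P$. The proof of Proposition~\ref{sums} now applies with this field, on reading ``has only finitely many zeroes'' as ``has no zeroes on some punctured neighbourhood of $P$''.
\end{proof}

In \eqref{fermat} the exponents are $z_1$, $z_2$ and $0$, and $z_1$ has a pole at each of the nine points at infinity. So for every $\zeta$ with $\zeta^9=-1$ there is a sequence of solutions with $z_1\to\infty$ and $z_2/z_1\to\zeta$.

\end{document}
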